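\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\I}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\fe}{\mathfrak e}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp isoperimetric inequalities in Carnot groups of corank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isoperimetric problem in Carnot groups of corank one and rank $2n$, a class
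that contains every left invariant sub-Riemannian metric on the contact distribution of the
Heisenberg group $\Hn$. For all large $n$ we show that, when the trace norm of the bracket is
fixed, the standard Heisenberg group has strictly the smallest isoperimetric constant. This
gives an $SL(2n,\R)$-invariant strengthening of Pansu's inequality with the same sharp
constant. We also determine the isoperimetric constant asymptotically whenever no frequency
of the bracket dominates the others. The proofs use integral identities for the
non-symmetric horizontal second fundamental form. They assume no regularity or symmetry of
minimizers.
\end{abstract}

\maketitle

\section{Introduction}

The isoperimetric problem in sub-Riemannian geometry begins with Pansu, \cite{Pa}, who
proposed an explicit surface as its solution in the first Heisenberg group. Garofalo and
Nhieu, \cite{GN}, developed the theory of perimeter in Carnot-Carath\'eodory spaces, and
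Leonardi and Rigot, \cite{LR}, proved that every Carnot group contains isoperimetric sets.
Hladky and Pauls, \cite{HP}, asked what can be said about the solutions outside the few model
spaces. For the large class of vertically rigid manifolds they introduced a horizontal second
fundamental form $II_0$, which is in general not symmetric, and showed that its trace is
locally constant on the noncharacteristic part of a $C^2$ isoperimetric surface.

Most later progress concerns $\Hn$ with its standard metric. Pansu's conjecture was proved
under various hypotheses by Danielli, Garofalo and Nhieu, \cite{DGN}, Ritor\'e and Rosales,
\cite{RR}, Monti, \cite{Mo}, and Ritor\'e, \cite{Ri}, among others. Franceschi and Monti,
\cite{FM}, treated symmetric sets in groups of Heisenberg type. Very recently, Chen, Kao and
Lien, \cite{CKL1,CKL2,CKL3}, proved the conjecture in full, and Espinar and Mira, \cite{EM},
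solved its three dimensional Riemannian counterpart.

These results rely on a large group of rotations, which supplies a candidate minimizer. For
$n\ge2$ the standard metric is exceptional in this respect. A general left invariant metric on
the contact distribution of $\Hn$ has $n$ independent frequencies $a_1,\dots,a_n$, and the
resulting groups $\G_a$ are the tangent cones of general contact sub-Riemannian manifolds.
When the frequencies differ, we know of no explicit candidate for the minimizer.

\medskip\noindent
{\bf Question:} {\em How does the isoperimetric constant depend on the frequencies? Does
Pansu's inequality survive, with its sharp constant, once the rotational symmetry is lost?}
\medskip

Let $Q=2n+2$. For $a\in[0,\infty)^n\setminus\{0\}$, let $\I(a)$ be the best constant in the
inequality $P_a(E)\ge\I(a)|E|^{(Q-1)/Q}$ on $\G_a$; precise definitions are in Section
\ref{S:groups}. The standard group has $a=(2,\dots,2)$, and $\I_0$ denotes the isoperimetric
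ratio of its Pansu ball. Put
\[
R(a)=\Big(\frac{\I(a)}{\I_0}\Big)^{Q},\qquad M_p(a)=\Big(\frac1n\sum_j a_j^p\Big)^{1/p}.
\]
Thus $R(a)$ is the volume of an isoperimetric set of $\G_a$ divided by that of the Pansu ball
with the same mean curvature.

\begin{theorem}\label{T:main}
There is an $n_0$ such that, for all $n\ge n_0$ and all $a\in[0,\infty)^n\setminus\{0\}$,
\[
\tfrac12M_1(a)\le R(a)\le\tfrac12M_2(a).
\]
Both inequalities are strict unless $a_1=\dots=a_n$.
\end{theorem}

The upper bound is elementary, and the content of the theorem is the lower bound. It gives an
affine form of Pansu's inequality. Write $P$ and $\nu$ for the perimeter and the horizontal
unit normal in the standard group.

\begin{theorem}\label{T:affine}
Let $n\ge n_0$ and let $E\subset\Hn$ have finite perimeter, with $0<|E|<\infty$. For every
$L\in SL(2n,\R)$,
\[
\int|L\nu|\,dP\ \ge\ \I_0\,|E|^{(Q-1)/Q}.
\]
Equality holds if and only if an automorphism of $\Hn$ carries the metric defined by $L$ to
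the standard metric and carries $E$, up to a null set, to a translate of a dilate of the Pansu
ball. Moreover, if $M_E=\frac{2n}{P(E)}\int\nu\otimes\nu\,dP$, then
\[
(\det M_E)^{1/4n}\,P(E)\ \ge\ \I_0\,|E|^{(Q-1)/Q}.
\]
\end{theorem}

The case $L=\mathrm{Id}$ is the theorem of \cite{CKL2}, and the last inequality improves it
because $\det M_E\le1$. In Euclidean space the corresponding statement is only a change of
variables. That is not so here, since a general $L$ does not come from an automorphism.

Our last result identifies the constant asymptotically.

\begin{theorem}\label{T:asym}
There is an absolute constant $C$ such that, for every $n$ and every $a$,
\[
(1-C\tau^{1/12})\,\tfrac12M_2(a)\le R(a)\le\tfrac12M_2(a),
\qquad\text{where }\ \tau=\frac{\max_ja_j^2}{\sum_ja_j^2}.
\]
\end{theorem}

We note two limitations. We do not compute $n_0$, and although we expect Theorems
\ref{T:main} and \ref{T:affine} to hold for every $n\ge2$, we do not prove this. Nor do we
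determine the shape of the minimizers when the frequencies differ.

The proofs play two estimates against each other. Comparing a minimizer with its vertical
translates gives a lower bound for the volume of its horizontal projection. Stability gives
an upper bound for that volume in terms of the perimeter. For frequencies extremely close to
each other this comparison is too coarse, and we use instead the first variation of the
isoperimetric constant with respect to the metric.

The stability argument descends from Barbosa and do Carmo, \cite{BC}. The test function
$1+u\tan u$ is taken from Torralbo and Urbano, \cite{TU}, and from \cite{CKL1,EM}. The defects
$U$ and $W$ of Section \ref{S:trace} correspond to those of \cite{CKL1}, where they are shown
to vanish in the standard group. Approximating by Riemannian perimeters after subtracting the
isoperimetric profile is an idea of \cite{CKL2}. The results of those papers are needed only
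for the equality case of Theorem \ref{T:affine}.

Five sections follow. Section \ref{S:groups} introduces the groups and proves the upper
bounds. Section \ref{S:approx} constructs approximate minimizers and estimates their
projections. Section \ref{S:II} derives the identities for the second fundamental form.
Theorems \ref{T:main} and \ref{T:affine} are proved in Section \ref{S:trace}, and Theorem
\ref{T:asym} in Section \ref{S:asym}.

\section{Carnot groups of corank one}\label{S:groups}

Throughout, $m=2n$, $Q=m+2$ and $\theta=(Q-1)/Q$. We identify $\R^m$ with $\mathbb C^n$ and
write $J$ for multiplication by $i$. A vector $b\in\R^n$ also denotes the symmetric matrix that
multiplies the $j$th complex coordinate by $b_j$. Such matrices commute with each other and
with $J$, and $\tr b=2\sum b_j$. We set $\one=(1,\dots,1)$.

\begin{definition}
For $a\in[0,\infty)^n\setminus\{0\}$ put $A=aJ$. The group $\G_a$ is $\R^m\times\R$, with
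coordinates $(z,t)$, Lebesgue measure, and left invariant fields
\[
X_i=\partial_{z_i}-\tfrac12(Az)_i\,\partial_t,\qquad T=\partial_t,\qquad [X_i,X_l]=A_{il}T.
\]
The {\bf perimeter} $P_a(E)$ is the total variation of $(X_11_E,\dots,X_m1_E)$. The
{\bf isoperimetric constant} $\I(a)$ is the infimum of $P_a(E)/|E|^\theta$ over
$0<|E|<\infty$.
\end{definition}

By the normal form for skew matrices, every sub-Riemannian Carnot group of rank $m$ and corank
one is of this type. By smooth approximation and the coarea formula (see \cite{GN}), the
infimum may be taken over smooth bounded sets.

\begin{example}
The standard group is $\Hn=\G_{2\cdot\one}$. Its {\bf Pansu ball} is
$\mathcal B=\{|z|<1,\ |t|<f(|z|)\}$, where $f(1)=0$ and $f'(r)=-r^2/\sqrt{1-r^2}$. Let $\sigma$
be the area of the unit sphere of $\R^m$, and let $w_m=\int_0^{\pi/2}\cos^mu\,du$, which is
comparable to $m^{-1/2}$. The substitution $r=\cos u$ gives
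\[
P_0:=P(\mathcal B)=2\sigma w_m,\qquad \theta P_0=m|\mathcal B| .
\]
By definition $\I_0=P_0/|\mathcal B|^\theta$.
\end{example}

\begin{lemma}\label{L:elem}
We have $R(\lambda a)=\lambda R(a)$ for $\lambda>0$. Also $R(a)\le\frac12M_2(a)$, strictly
unless all $a_j$ agree. Finally, $\I$ has a positive lower bound on
$\mathcal A=\{a:\sum a_j=m\}$.
\end{lemma}

\begin{proof}
The map $(z,t)\mapsto(z,\lambda t)$ from $\G_a$ to $\G_{\lambda a}$ multiplies both perimeter
and volume by $\lambda$. This proves the first claim.

Suppose $M_2(a)=2$. Since $Az\perp z$,
\[
P_a(\mathcal B)=2\int_{|z|<1}\Big(f'(|z|)^2+\tfrac14|Az|^2\Big)^{1/2}dz .
\]
The mean of $\frac14|Az|^2$ over $|z|=r$ is $r^2$. So Jensen's inequality gives
$P_a(\mathcal B)\le P_0$, strictly unless $a=2\cdot\one$.

For the last claim we use the averaging argument of \cite{CS}. If $a\in\mathcal A$, then some
$a_j\ge2$. Hence each point $g$ of $B_r=\{|z|\le r,\ |t|\le r^2\}$ is joined to the origin by
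horizontal segments of total length at most $5r$, and $|E\triangle Eg|\le5rP_a(E)$. Choose $r$
with $|B_r|=2|E|$. The mean of $|E\cap Eg|$ over $g\in B_r$ is at most $|E|/2$, so
$|E|\le5rP_a(E)$.
\end{proof}

\section{Riemannian approximation and projections}\label{S:approx}

For $\eps>0$, give $\G_a$ the Riemannian metric with orthonormal frame $e_0=\eps T$,
$e_i=X_i$. Multiplying Riemannian volume and perimeter by $\eps$ gives Lebesgue measure and a
perimeter $P_{a,\eps}\ge P_a$. We write vectors in this frame, and extend $J$ and all matrices
$b$ by zero on $e_0$. The outer unit normal of a hypersurface is written
\[
N=(N_0,\nu_1,\dots,\nu_n)\in\R\times\mathbb C^n,\qquad N_0=\eps\alpha .
\]
The mean of $f$ with respect to the perimeter measure is $[f]$, and $\|f\|^2=[\,|f|^2]$.

We use three classical facts. First, in a Lie group with a left invariant Riemannian metric,
isoperimetric sets of every volume exist and are bounded, \cite{RiB}. Second, such a set has an
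open representative whose boundary is a smooth hypersurface $\Sigma$ outside a compact set of
dimension at most $m-7$, \cite{Mor}. Third, there are cutoffs $\zeta_l\in C_c^\infty(\Sigma)$
with $0\le\zeta_l\le1$, $\zeta_l\to1$ almost everywhere and $\int|\nabla\zeta_l|^2\to0$,
\cite{MR}.

We consider two situations.
\begin{itemize}
\item[(F)] The vector $a^*$ is fixed and $\I_*=\I(a^*)$.
\item[(M)] $\I_*=\inf_{\mathcal A}\I$, and $a^*$ is the limit of a minimizing sequence in
$\mathcal A$.
\end{itemize}
In both, put $P_*=P_0(\I_*/\I_0)^Q$ and $V_*=\theta P_*/m$, so that $P_*=\I_*V_*^\theta$.

\begin{lemma}\label{L:approx}
There are $a^k\to a^*$, $\eps_k\to0$ and sets $E_k\subset\G_{a^k}$, with $a^k=a^*$ in case
{\rm(F)} and $a^k\in\mathcal A$ in case {\rm(M)}, such that the following hold. We omit the
index $k$ and write $P=P_{a,\eps}(E)$.
\begin{enumerate}
\item $E$ minimizes $P_{a,\eps}(F)-\cG(|F|)$ among all $F$ with $|F|$ close to $|E|$. Here
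$\cG$ is smooth, $\cG'(|E|)=m$, and $\kappa:=-P\,\cG''(|E|)\to m^2/(m+1)$.
\item $P\to P_*$ and $[N_0^2]\to0$.
\item In case {\rm(M)}, $[\,|\nu_j|^2]=\frac2{m+2}\big(1+\frac{a_j}m\big)+o(1)$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat (M); for (F) freeze $\lambda=\one$ and take $\mu=\Lambda=1$ below. After passing to a
subsequence, the $k$th term $a$ of the minimizing sequence admits $\eps<1/k$ and a smooth set
of volume $V_*$ whose $P_{a,\eps}$-perimeter is at most $P_*+k^{-3}$.

For $\lambda\in[\frac12,2]^n$, let $P^\lambda_\eps$ be the perimeter obtained by multiplying
the two fields of the $j$th plane by $\lambda_j$. Put $\mu=\frac1m\sum\lambda_j^2a_j$ and
$\Lambda=\mu\prod\lambda_j^2$. The substitution $z=\lambda z'$, $t=\mu t'$ has Jacobian
$\Lambda$, and turns the new horizontal fields into those of $\G_{a'}$, where
$a'=\lambda^2a/\mu\in\mathcal A$. Therefore
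\[
P^\lambda_\eps(F)\ge P^\lambda_0(F)\ge\I_*\Lambda^{1/Q}|F|^\theta .
\]
Now minimize
\[
P^\lambda_\eps(F)-\I_*\Lambda^{1/Q}|F|^\theta
+k^{-1}\big(|\lambda-\one|^2+(|F|-V_*)^2\big)
\]
over $\lambda$ and over sets with $V_*/2\le|F|\le2V_*$. A small change of $\lambda$, or a small
dilation, changes $P^\lambda_\eps(F)$ by a factor close to $1$, uniformly in $F$. So the
Riemannian isoperimetric profile is continuous in $\lambda$ and in the volume, and the minimum
is attained.

The minimum lies in $[0,k^{-3}]$. Hence at a minimizer $\lambda\to\one$, $|F|\to V_*$ and
$P^\lambda_\eps(F)\to P_*$. Also $P^\lambda_\eps(F)-P^\lambda_0(F)\to0$, which gives
$[N_0^2]\to0$. We have
\[
\lambda_j\partial_{\lambda_j}\log P^\lambda_\eps(F)=[\,|\nu_j|^2],\qquad
\lambda_j\partial_{\lambda_j}\log\Lambda=2+2a_j'/m,
\]
so stationarity in $\lambda$ gives (3). The volume terms converge smoothly to $-\I_*V^\theta$.
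At $V_*$, the function $\I_*V^\theta$ has first derivative $m$ and second derivative
$-m^2/((m+1)P_*)$. Finally we pass to the coordinates $(z',t')$ and apply a dilation, with
factor tending to $1$, that makes $\cG'(|E|)$ exactly $m$.
\end{proof}

From now on $E$ is one of these sets and $\Sigma$ is the regular part of its boundary. By (1),
$\Sigma$ has mean curvature $m$, taken as the sum of the principal curvatures. The symbol
$o(1)$ refers to $k\to\infty$ with $n$ fixed. Constants $C$, and those implicit in $O(\cdot)$,
are {\em absolute}. Those in $O_n(\cdot)$ may depend on $n$, but not on $k$.

\begin{lemma}\label{L:proj}
We have $m\,w_m\,[\,|\alpha|\,]\ge P_0/P$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\R^m$ be the projection of the bounded open set $E$. Let $E^s$ be the
vertical translate of $E$ by $s$. Fix a small step $h>0$ and put
$F_i=E\cup E^h\cup\dots\cup E^{ih}$ and $y_i=|F_{i+1}|-|F_i|$. Then $F_i\cap E^{(i+1)h}$ has
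volume $|E|-y_i$, and $y_i\le|E^h\setminus E|$. Submodularity of perimeter and Lemma
\ref{L:approx}(1) give
\[
P_{a,\eps}(F_{i+1})-P_{a,\eps}(F_i)\le P-P_{a,\eps}(F_i\cap E^{(i+1)h})
\le\cG(|E|)-\cG(|E|-y_i).
\]
The right side is at most $(m+\eta_h)y_i$, where $\eta_h\to0$ as $h\to0$. Sum over $i<\ell/h$
and let $h=2^{-p}\ell\to0$. By lower semicontinuity, $F=\bigcup_{0\le s\le\ell}E^s$ satisfies
$P_{a,\eps}(F)\le P+m|F|$.

Suppose $|t|<t_0$ on $E$. Then $F$ agrees with $\Omega\times\R$ for $t_0<t<\ell-t_0$, and
$|F|\le(\ell+2t_0)|\Omega|$. Letting $\ell\to\infty$, we find that the Euclidean perimeter of
$\Omega$ is at most $m|\Omega|$. The Euclidean isoperimetric inequality then gives
$|\Omega|\ge\sigma/m$. Finally, $P[\,|\alpha|\,]$ is the total variation of $\partial_t1_E$,
which is at least $2|\Omega|$.
\end{proof}

\section{The horizontal second fundamental form}\label{S:II}

Near $\Sigma$, extend $N$ as the gradient of the signed distance $\rho$, so that
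$\alpha=T\rho$. Let $\Pi$ be the projection onto $N^\perp$. We write $\nabla$, $\Div$ and
$\Delta$ for the intrinsic operators of $\Sigma$, and use the Hilbert-Schmidt norm on matrices.

\begin{definition}
Let $D$ be the matrix $D_{il}=e_lN_i$, $0\le i,l\le m$. The {\bf second fundamental form} of
$\Sigma$ in the left invariant frame is $S=D\Pi$. Its symmetric and skew parts are $S_s$ and
$S_a$. We also put
\[
Z=JN,\qquad u=\arctan\alpha,\qquad c=\cos u,\qquad s=\sin u,\qquad b_N=bN\cdot N .
\]
\end{definition}

Formally, at $\eps=0$ the horizontal block of $S$ is the transpose of the form $II_0$ of
\cite{HP}. Its failure to be symmetric is what records the frequencies. Indeed, since
$N_i=e_i\rho$, $|N|=1$ and $T$ is central,
\[
D-D^T=-\alpha A,\qquad D^TN=0,\qquad TN_i=e_i\alpha,\qquad N\alpha=0 .
\]
It follows that
\begin{equation}\label{E:S}
D=S-\alpha\,(AN)N^T,\qquad S_a=-\tfrac\alpha2\,\Pi A\Pi,\qquad \tr S=m,\qquad
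S_{00}=\eps\,e_0\alpha .
\end{equation}

Let $\Delta+q$ be the Riemannian Jacobi operator of $\Sigma$. By the Riccati equation
$q=-N(H)$, where $H=\tr D$.

\begin{lemma}\label{L:ident}
The components of $N$ satisfy
\begin{equation}\label{E:DN}
\Delta N=-qN-2A\nabla\alpha+m\alpha AN-\alpha^2A^2N .
\end{equation}
In particular $\Delta\alpha=-q\alpha$, and
\begin{equation}\label{E:q}
q=|S_s|^2+\tfrac{\alpha^2}2\Big(\sum a_j^2+|AN|^2\Big)+2AN\cdot\nabla\alpha .
\end{equation}
For every $b\in\R^n$,
\begin{align}
\Div(bZ)&=\alpha\sum a_jb_j,\label{E:I}\\
\Div(\Pi\,bN)&=\tr(bS)-m\,b_N,\label{E:II}\\
\Div(S\,bZ)&=\alpha\tr(abS)-abN\cdot\nabla\alpha.\label{E:III}
\end{align}
If $ab=2\cdot\one+\beta$, the right side of \eqref{E:III} equals
$2m\alpha+\alpha\tr(\beta S)-\beta N\cdot\nabla\alpha$.
\end{lemma}

\begin{proof}
The group is unimodular and $|N|=1$. So a field $Y$ tangent to the level sets of $\rho$ has
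$\Div Y=\sum e_iY_i$, and $\Delta f=\sum e_l^2f-H\,Nf-N(Nf)$. On $\Sigma$,
\[
\sum_le_le_lN_i=\sum_le_l(e_iN_l-\alpha A_{il})=e_iH-2(A\nabla\alpha)_i,\qquad e_iH=-qN_i .
\]
The first two derivatives of the components of $N$ along $N$ are $-\alpha AN$ and
$\alpha^2A^2N$. This proves \eqref{E:DN}, whose $0$th component is $\Delta\alpha=-q\alpha$.
Since $N\cdot\Delta N=-|S|^2$, we get $q=|S|^2+2AN\cdot\nabla\alpha+\alpha^2|AN|^2$. By
\eqref{E:S}, $|S_a|^2=\frac{\alpha^2}2(\sum a_j^2-|AN|^2)$, and \eqref{E:q} follows.

Let $B=bJ$. Then $\Div(BN)=\tr(BD)=-\frac\alpha2\tr(BA)$, which is \eqref{E:I}. As
$bN\perp AN$, we have $N(b_N)=0$ and $\tr(bD)=\tr(bS)$. This gives \eqref{E:II}. Commuting
derivatives once more and using $(BN)H=0$ on $\Sigma$,
\[
\Div(DBN)=ABN\cdot\nabla\alpha+\tr(BD^2).
\]
Here $AB=-ab$. Writing $D$ as its symmetric part minus $\frac\alpha2A$ shows that
$\tr(BD^2)=\alpha\tr(abD)=\alpha\tr(abS)$, which proves \eqref{E:III}. The last claim follows
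from $\tr(\one S)=m-S_{00}$ and $\one N\cdot\nabla\alpha=-\alpha S_{00}$.
\end{proof}

By Lemma \ref{L:approx}(1) and the second variation formula,
\begin{equation}\label{E:stab0}
[\,qf^2-|\nabla f|^2]\le\kappa[f]^2\qquad\text{for }f\in C_c^\infty(\Sigma).
\end{equation}
For fixed $k$, the function $\alpha$ is bounded, $|\nabla\alpha|\le|S|/\eps$, and
$q-\frac12|S|^2$ is bounded below. Taking $f=\zeta_l$ shows that $S\in L^2$. The same cutoffs
extend \eqref{E:stab0} to bounded $f$ with $\nabla f\in L^2$. They also show that $[\Div Y]=0$
whenever $Y\in L^2$ and $\Div Y\in L^1$. This covers every field used below. Weights
$\phi(u)$ need only be Lipschitz, because $\nabla u=0$ almost everywhere on the preimage of a
null set.

As a first example, $\Div(\Pi e_0)=-mN_0$ and \eqref{E:S} give
$[\phi'(u)c^2S_{00}]=m\eps[\phi(u)N_0]$. Hence, for any fixed bounded continuous $\chi$,
\begin{equation}\label{E:S00}
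[\chi(u)c^2S_{00}]=o(1).
\end{equation}

\begin{lemma}\label{L:stab}
Put $\Gamma=c^2q+2|\nabla u|^2-m$ and $x=m[\alpha u]$. Then $\Delta u=-\alpha(m+\Gamma)$ and
\[
[\Gamma+|\nabla u|^2]-2x+1\le\frac{(x-1)^2}{m+1}+o(1)(1+x^2).
\]
\end{lemma}

\begin{proof}
The first identity follows from $\Delta\alpha=-q\alpha$. As a function of $\alpha$,
$f=1+\alpha u$ satisfies $f''=2c^4$ and $f-\alpha f'=c^2$. So $(\Delta+q)f=m+\Gamma$, and
\[
[f(\Delta+q)f]=m+[\Gamma]-[u\Delta u]=m+[\Gamma+|\nabla u|^2].
\]
By \eqref{E:stab0} this is at most $\kappa(m+x)^2/m^2$. It remains to note that
$(m+x)^2/(m+1)=m-1+2x+(x-1)^2/(m+1)$.
\end{proof}

We next rewrite Lemma \ref{L:proj} in terms of $\nabla u$. Define an odd $C^1$ function $\Phi$
on $(-\frac\pi2,\frac\pi2)$, and its derivative $\omega$, by
\[
\Phi(u)=w_m-\cos^{-m}u\int_u^{\pi/2}\cos^my\,dy\quad(u\ge0),\qquad \omega=\Phi' .
\]
Then $m\alpha\Phi=m\,w_m|\alpha|-1+\omega$. Since $m\tan u\int_u^{\pi/2}\cos^my\,dy\le\cos^mu$,
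\begin{equation}\label{E:omega}
\max\{0,\,1-m\,w_m|\alpha|\}\le\omega\le1,\qquad|\Phi|\le w_m\le Cm^{-1/2}.
\end{equation}

\begin{lemma}\label{L:goal}
If $\sum a_jb_j=m$, then $[\,\omega\,(1+bZ\cdot\nabla u)]\le1-P_0/P$.
\end{lemma}

\begin{proof}
By \eqref{E:I}, $[\omega\,bZ\cdot\nabla u]=-m[\alpha\Phi]$. So the left side equals
$1-m\,w_m[\,|\alpha|\,]$, and Lemma \ref{L:proj} applies.
\end{proof}

\section{The sharp isoperimetric inequality}\label{S:trace}

In this section we are in case (M) and $m$ is large. Since $2\cdot\one\in\mathcal A$, we have
$P_*\le P_0$. Put
\[
\delta=a-2\cdot\one,\qquad v=\frac1m\sum\delta_j^2,\qquad d=\delta_N .
\]
Then $\tr\delta=0$, $\sum a_j\delta_j=mv$, $\sum a_j^2=2m+mv$ and $|\delta N|\le\sqrt{mv}$.
Lemma \ref{L:approx}(3) gives
\begin{equation}\label{E:crit}
[d]=\frac{2v}{m+2}+o(1),\qquad\|\delta Z\|^2=\|\delta N\|^2\le4v+o(1).
\end{equation}

We measure the distance from a Pansu sphere by
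\[
U=\nabla u+Z,\qquad W=S_s-S_0,\qquad S_0=\Pi-\Pi e_0\otimes\Pi e_0+Z\otimes Z,
\]
and we set $\cE^2=[\,|U|^2+c^2|W|^2+mv\,s^2]$. The vectors $\Pi e_0$ and $Z$ are orthogonal,
and both have squared length $1-N_0^2$. Hence $WN=0$, $\tr W=0$,
$\tr(bS_0)=\tr b-N_0^2b_N$, and
\[
|S_s|^2=m+2+|W|^2+2W(Z,Z)-2S_{00}+O(N_0^2).
\]
Substituting this in \eqref{E:q} gives
\begin{equation}\label{E:Gamma}
\begin{split}
\Gamma={}&2|U|^2+c^2|W|^2+2c^2W(Z,Z)+\tfrac12s^2\big(mv+|\delta N|^2\big)\\
&+2\delta Z\cdot U-2c^2d-2c^2S_{00}+O(N_0^2).
\end{split}
\end{equation}
Since $bN\perp Z$, formula \eqref{E:II} gives, for bounded Lipschitz $\chi=\chi(u)$ and
bounded $b$,
\begin{equation}\label{E:weight}
m[\chi\,b_N]=[\chi]\tr b+[\chi\tr(bW)]+[\chi'\,bN\cdot U]+o(1).
\end{equation}

\begin{lemma}\label{L:tail}
We have $\|s^2\|\le3(1+\cE)/m$ and $\|1_{\{|u|\ge1/4\}}\|\le C(m^{-50}+\cE/m)$. Also
$m[s^{2l}/c]\le(2l-1)([s^{2l-2}]+\cE)$ for every integer $l\ge1$.
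\end{lemma}

\begin{proof}
For odd nondecreasing $\phi$, \eqref{E:I} gives $m[\alpha\phi]\le[\phi'(1+|U|)]$. The choice
$\phi=s^{2l-1}$ proves the last claim. With $l=2$ and the Cauchy-Schwarz inequality, it also
proves the first. Next take $\phi=\operatorname{sign}(u)g^2$, where
$g=\min\{1,(8|u|-1)_+\}^{50}$. Since $|g'|\le Cg^{49/50}$, H\"older's inequality gives
$m\|g\|^2\le C\|g\|^{99/50}+C\|g\|\cE$. This proves the second claim.
\end{proof}

The troublesome term in \eqref{E:Gamma} is the linear term $W(Z,Z)$. We remove it with
\eqref{E:III}. Call $\chi(u)$ {\bf admissible} if it is even, independent of $k$, and satisfies
$|\chi|\le1$ and $|\chi'|\le m$. Let $\cR$ denote any quantity bounded in absolute value by
\[
C\big(v+\sqrt v\,\cE+m^{-1/2}\cE^2\big)+o(1)(1+\cE^2).
\]

\begin{lemma}\label{L:WZZ}
If $\chi$ is admissible, then $|[\chi c^2W(Z,Z)]|\le1.1\,[\,c|W||U|\,]+\cR$.
\end{lemma}

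\begin{proof}
If $v\ge1$, the left side is at most $\cE\le\sqrt v\,\cE$.

Suppose $m^{-20}\le v<1$. By \eqref{E:S}, \eqref{E:I} and \eqref{E:III}, the field $Y=SZ-2Z$
satisfies
\begin{gather*}
Y=WZ+\tfrac\alpha2\Pi\delta N-N_0^2Z-\alpha N_0\Pi e_0,\\
\Div Y=\alpha\tr(\delta W)-c^{-2}\delta N\cdot U-\alpha N_0^2d .
\end{gather*}
Let $\tilde\chi$ equal $\chi$ for $|u|\le\frac14$, a constant for $\frac14<|u|<1$, and $0$ for
$|u|\ge1$. We can choose the constant in $[-1,1]$ so that
$\phi(u)=\int_0^u\tilde\chi\cos^2$ vanishes for $|u|\ge1$. Since $|\phi|\le|u|$, the identity
$[\Div(\phi Y)]=0$ gives
\[
\big|[\tilde\chi c^2W(Z,Z-U)]\big|\le C\sqrt{mv}\,\|s^2\|\,\cE+C\|\delta N\|\cE+o(1)(1+\cE).
\]
By Lemma \ref{L:tail} and $v<1$, this is of type $\cR$. Replacing $\tilde\chi$ by $\chi$ in
$[\tilde\chi c^2W(Z,Z)]$ costs at most $C(m^{-50}+\cE/m)\cE$. This too is of type $\cR$,
because $m^{-50}\le\sqrt v$.

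Finally suppose $v<m^{-20}$, so that $|\delta_j|\le m^{-9}$. Take $b=2a^{-1}=\one+\gamma$. Then
$\gamma_j=-\delta_j/a_j=-\frac12\delta_j+\delta_j^2/(2a_j)$, so $|\gamma_j|\le|\delta_j|$ and
$|\tr\gamma|\le mv$. The field
\[
Y=S\,bZ-2Z=W\,bZ+\gamma Z+\gamma_NZ-N_0^2Z-\alpha N_0\Pi e_0
\]
is divergence free, so $[\chi c^2\,Y\cdot(U-Z)]=0$. This reads
\[
[\chi c^2W(Z,Z)]=[\chi c^2W(bZ,U)]-2[\chi c^2\gamma_N]+\cR .
\]
Here $|bZ|\le1.1$, and $[\chi c^2\gamma_N]=\cR$ by \eqref{E:weight}.
\end{proof}

\begin{lemma}\label{L:energy}
We have $\cE^2\le Cv+o(1)$, and $|[\chi\Gamma]|\le Cv+o(1)$ for admissible $\chi$.
\end{lemma}

\begin{proof}
By \eqref{E:weight}, $[\chi c^2d]=\cR$. So \eqref{E:Gamma}, \eqref{E:S00}, \eqref{E:crit} and
Lemma \ref{L:WZZ} give
\begin{equation}\label{E:chiG}
\Big|[\chi\Gamma]-\big[\chi\big(2|U|^2+c^2|W|^2+\tfrac12mv\,s^2\big)\big]\Big|
\le2.2\,[\,c|W||U|\,]+\cR .
\end{equation}
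The form $2y_1^2+y_2^2-2.2y_1y_2$ is positive definite, so $[\Gamma]\ge\cE^2/C-\cR$.

On the other hand, \eqref{E:I} gives $x=-[Z\cdot\nabla u]=1-[Z\cdot U]+o(1)$. Lemma
\ref{L:stab} therefore implies
\[
[\Gamma]+\frac m{m+1}\|U\|^2\le o(1)(1+\cE^2).
\]
Hence $\cE^2\le\cR$. For large $m$ and $k$ this gives the first claim, and the second then
follows from \eqref{E:chiG}.
\end{proof}

The next two lemmas show that $v\to0$.

\begin{lemma}\label{L:far}
There is no subsequence along which $v\ge m^{-20}$.
\end{lemma}

\begin{proof}
Suppose there is one. Since $v$ is bounded away from zero, we may absorb the terms $o(1)$
into the error terms below.

We first show that $U$ cannot be small. Define $u_0$ by $\tan u_0=1/(2mw_m)$, so that $u_0$ is
comparable to $m^{-1/2}$. Let $\xi=(1-|u|/u_0)_+$ and $\phi=\int_0^u\xi$. Lemma \ref{L:proj}
and $P_*\le P_0$ give
\[
[\alpha\phi]\ge\frac{u_0}2\big([\,|\alpha|\,]-\tan u_0\big)\ge\frac1{Cm}.
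\]
Formula \eqref{E:I} with $b=\delta$ gives $mv[\alpha\phi]=[\xi d]-[\xi\,\delta Z\cdot U]$. By
\eqref{E:weight}, $|\xi'|\le C\sqrt m$ and Lemma \ref{L:energy}, we have
$|[\xi d]|\le Cvm^{-1/2}$. Hence $v\le C\sqrt v\,[\xi|U|^2]^{1/2}$. Since $\xi\le2\omega$ by
\eqref{E:omega},
\begin{equation}\label{E:lower}
[\,\omega|U|^2\,1_{\{|u|\le1/2\}}]\ge v/C .
\end{equation}

Let $\eta(u)$ be an even cutoff, equal to $1$ for $|u|\le\frac12$ and to $0$ for $|u|\ge1$. Put
$\psi=\eta\Phi$. Lemma \ref{L:stab} and \eqref{E:I} give $\Div U=-\alpha\Gamma$, so
\[
[\psi'\,Z\cdot U]=[\psi'|U|^2]-[\alpha\psi\,\Gamma].
\]
By \eqref{E:omega}, $\psi'\ge\eta\omega-Cm^{-1/2}$, and $\sqrt m\,\alpha\psi/C$ is admissible.
So \eqref{E:lower} and Lemma \ref{L:energy} give $[\psi'Z\cdot U]\ge v/C-Cvm^{-1/2}$. The
function $\omega-\psi'$ is bounded by $C$ and supported in $|u|\ge\frac12$. By Lemma
\ref{L:tail},
\[
|[(\omega-\psi')Z\cdot U]|\le C(m^{-50}+\sqrt v/m)\sqrt v\le Cv/m .
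\]
Thus $[\omega\,Z\cdot U]\ge v/C$ for large $m$. But Lemma \ref{L:goal} with $b=\one$ says that
\begin{equation}\label{E:goal}
[\omega\,Z\cdot U]\le1-P_0/P_*+o(1),
\end{equation}
and the right side is at most $o(1)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{L:near}
There is no subsequence along which $v<m^{-20}$ and $v$ has a positive limit.
\end{lemma}

\begin{proof}
Suppose there is one. Write $y\simeq y'$ if $|y-y'|\le Cvm^{-1/4}+o(1)$. By \eqref{E:crit},
$m[d]\simeq2v$. We will show from \eqref{E:DN} that $m[d]\simeq4v$, which is a contradiction
for large $m$.

\smallskip\noindent{\em Step 1: negligible terms.}
Put $\fe=|U|+c|W|$. For large $k$ we have $\|\fe\|+\cE\le C\sqrt v\le Cm^{-10}$. Lemma
\ref{L:tail} gives $[s^{2l}/c]\le Cm^{-l}$ for $l\le4$. Since $x=1+O(\sqrt v)$ and
$|\alpha u-s^2|\le Cs^4/c$,
\begin{equation}\label{E:moments}
m[\alpha u]=1+O(1/m),\qquad m[s^2]=1+O(1/m).
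\end{equation}
Call a function {\em cubic} if it is bounded by $Cm^2\sqrt v\,(v+\fe^2)$. Its mean is then
$O(vm^{-8})$. Functions that are $O_n(|N_0|(1+\fe))$ have mean $o(1)$, and we omit them from
the pointwise formulas in the rest of this proof.

We have $[s^2|\delta N|^2]\le\sqrt{mv}\,\|s^2\|\,\|\delta N\|\le Cvm^{-1/2}$. Since
$\nabla d=2S^T\delta N$, integrating $\Div(c^2d\,\Pi\delta N)$ gives
\[
m[c^2d^2]=2[c^2S_0(\delta N,\delta N)]+[\text{cubic}]+o(1)\le Cv .
\]
Hence $[d^2]\le[c^2d^2]+[s^2|\delta N|^2]\le Cvm^{-1/2}$. By the Cauchy-Schwarz inequality,
each of the functions
\begin{equation}\label{E:negl}
s^2|\delta N|^2,\qquad d^2,\qquad|s|\,|\delta N|\,\fe,\qquad|d|\,\fe,\qquad\sqrt{mv}\,s^2\fe
\end{equation}
has mean $\simeq0$.

Formula \eqref{E:weight} with $\chi=s^2c^2$ now gives $m[s^2c^2d]\simeq0$. Formula
\eqref{E:I}, with $b=\delta$ and the weight $\int_0^u\sin^4$, gives
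\[
m|[s^4d]|\le m\sqrt{mv}\,\|s^4\|\,\|U\|+Cm^2v[s^6/c]\simeq0 .
\]
So $m[s^2d]\simeq0$. Using \eqref{E:weight} with $\chi=c^2$, we obtain
\begin{equation}\label{E:trW}
[c^2\tr(\delta W)]\simeq m[c^2d]\simeq m[d].
\end{equation}
We also note that $[d]\simeq[c^2d]\simeq[s^2d]\simeq0$.

\smallskip\noindent{\em Step 2: the term $W(Z,\delta Z)$.}
Fix a smooth odd $\phi$, supported in $|u|\le1$, with $\phi'=c^2$ near $0$. Let
\[
Y=S\,\delta Z=W\delta Z+\delta Z+dZ+\tfrac\alpha2\Pi a\delta N .
\]
By \eqref{E:III}, $\Div Y=2mv\,\alpha+\alpha\tr(a\delta W)-c^{-2}a\delta N\cdot U$. Discarding
cubic terms and those in \eqref{E:negl}, the identity $[\Div(\phi Y)]=0$ becomes
\[
[\phi'W(Z,\delta Z)]\simeq[\phi'\,\delta Z\cdot\nabla u]-[\phi'd]+2mv[\alpha\phi].
\]
The first term on the right is $-mv[\alpha\phi]$ by \eqref{E:I}, and $[\phi'd]\simeq0$ by
\eqref{E:weight}. Moreover $|\alpha\phi-s^2|\le Cs^4$ and $|\phi'-c^2|\le Cs^2c$. So
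\eqref{E:moments} gives
\begin{equation}\label{E:WdZ}
[c^2W(Z,\delta Z)]\simeq v .
\end{equation}

\smallskip\noindent{\em Step 3: the Laplacian of $d$.}
By \eqref{E:DN},
\[
\tfrac12\Delta d=\tr(\delta SS^T)-qd+2a\delta Z\cdot\nabla\alpha+\alpha^2(\delta a^2)_N .
\]
Multiplying by $c^2$ and integrating by parts,
\begin{equation}\label{E:main}
[c^2\tr(\delta SS^T)]-[c^2qd]+2[a\delta Z\cdot\nabla u]+[s^2(\delta a^2)_N]
=2[sc\,\delta N\cdot S\nabla u].
\end{equation}
We evaluate the five terms. Expanding $S=S_0+W-\frac\alpha2\Pi A\Pi$ gives
\begin{align*}
c^2\tr(\delta SS^T)={}&2c^2d+2c^2\tr(\delta W)+2c^2W(Z,\delta Z)+c^2\tr(\delta W^2)\\
&-sc\,W(AN,\delta N)
+\tfrac{s^2}4\big(\tr(\delta a^2)-3(\delta a^2)_N+d\,(a^2)_N\big).
\end{align*}
Here $\tr(\delta a^2)=8mv+O((mv)^{3/2})$. Both $(\delta a^2)_N$ and $d\,(a^2)_N$ equal
$4d+O(|\delta N|^2)$. So the fourth term of \eqref{E:main} is $\simeq0$, and by
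\eqref{E:moments}, \eqref{E:trW} and \eqref{E:WdZ} the first is $\simeq2m[d]+4v$.

By \eqref{E:Gamma},
\[
c^2q=m+\Gamma-2|U-Z|^2=m-2+O(\fe+\fe^2+|d|+mv).
\]
So $[c^2qd]\simeq m[d]$. By \eqref{E:I}, the third term is
$-\tr(\delta a^2)[\alpha u]\simeq-8v$.

On the right side of \eqref{E:main} write $\nabla u=U-Z$. We have $\delta N\cdot S_0Z=0$ and
$S_aZ=\frac\alpha2\Pi\delta N$. So the integrand is a cubic term plus
$O(|s||\delta N|\fe+s^2|\delta N|^2)$, and its mean is $\simeq0$.

Altogether $2m[d]+4v-m[d]-8v\simeq0$, that is, $m[d]\simeq4v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Lemma \ref{L:elem}, it is enough to show that $\I(a)\ge\I_0$ on $\mathcal A$, with equality
only at $a=2\cdot\one$. Take any convergent minimizing sequence in $\mathcal A$. Lemmas
\ref{L:far} and \ref{L:near} show that $v\to0$, so its limit $a^*$ is $2\cdot\one$. Then
$\cE\to0$ by Lemma \ref{L:energy}, and \eqref{E:goal} gives $P_*\ge P_0$. Hence $\I_*=\I_0$. If
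$a\in\mathcal A$ has $\I(a)=\I_0$, then the constant sequence $a$ is minimizing, and so
$a=2\cdot\one$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:affine}]
The integral $\int|L\nu|\,dP$ is the perimeter defined by the fields $\sum_lL_{il}X_l$. The
substitution $z=L^Tz'$ preserves volume and puts these fields in the form of Section
\ref{S:groups}, with $A=2LJL^T$. An orthogonal change of coordinates then makes $A=aJ$, where
$\prod a_j=2^n$. Thus $M_1(a)\ge2$, and Theorem \ref{T:main} gives the inequality.

Equality forces $a=2\cdot\one$. In that case the change of coordinates is an automorphism of
$\Hn$. By \cite[Theorem 1.1]{CKL2}, for $n\ge2$ the sets attaining $\I_0$ in the standard group
are, up to null sets, exactly the left translates of the dilates of $\mathcal B$. This settles
the equality case.

Finally, the Cauchy-Schwarz inequality gives
$\int|L\nu|\,dP\le P(E)\big(\frac1m\tr LM_EL^T\big)^{1/2}$, and the infimum of
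$\frac1m\tr LM_EL^T$ over $SL(m,\R)$ is $(\det M_E)^{1/m}$.
\end{proof}

\section{Groups without a dominant frequency}\label{S:asym}

When the frequencies are spread out, the natural replacement for $Z$ is $\frac12AN$. This
field is no longer a unit field. The main point below is that its length nevertheless
concentrates at $1$.

\begin{proof}[Proof of Theorem \ref{T:asym}]
The upper bound is in Lemma \ref{L:elem}. For the lower bound we may assume that $\tau$ is
smaller than a suitable absolute constant, and that $\sum a_j^2=2m$. Note that $\tau m\ge2$. We
work in case (F), and take $k$ so large that the terms $o(1)$ are absorbed by the powers of
$\tau$ below. Put
\begin{gather*}
Z_*=\tfrac12AN,\qquad g=|Z_*|^2,\qquad U_*=\nabla u+Z_*,\\
\beta=\tfrac14a^2-\one,\qquad \zeta=\beta_N=g-1+N_0^2,\\
K=S_s-\Pi+\Pi e_0\otimes\Pi e_0,\qquad W_*=K-Z_*\otimes Z_* .
\end{gather*}
Then $\Div Z_*=m\alpha$, $\tr\beta=0$ and $\tr(\beta S)=\tr(\beta K)-(1+N_0^2)\zeta$. Since
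$a_j^2\le2\tau m$,
\begin{equation}\label{E:beta}
1+g\le\tau m,\qquad\tr\beta^2\le\tau m^2,\qquad|\beta N|^2\le\tau m(1+g).
\end{equation}
We have $|S_s|^2=m+1+|K|^2-2S_{00}+O(N_0^2)$, so \eqref{E:q} gives
\[
\Gamma=2|U_*|^2+c^2(1+|K|^2-2g)-2c^2S_{00}+O(N_0^2).
\]
Let $\cF^2=1+[\,g+|\nabla u|^2+c^2|K|^2]$. The quantity $x=-[Z_*\cdot\nabla u]$ satisfies
$m[s^2]\le x\le\cF^2$ and $x^2\le\tau m\cF^2$. So Lemma \ref{L:stab} and \eqref{E:S00} give
\begin{equation}\label{E:stab2}
\big[3|U_*|^2+c^2(1+|K|^2-2g)\big]\le[g-1]+C\tau\cF^2 .
\end{equation}

\smallskip\noindent{\em Step 1: concentration of $g$.}
Integrating $\Div(c^2\,\Pi\beta N)$ with \eqref{E:II} and \eqref{E:beta} gives
$|[c^2\zeta]|\le C\sqrt\tau\,\cF^2$. Also $[s^2(1+g)]\le\tau\cF^2$. Hence
$|[g-1]|\le C\sqrt\tau\,\cF^2$. Now \eqref{E:stab2} gives $\cF^2\le C+C\sqrt\tau\,\cF^2$, so
$\cF\le C$.

Next we integrate $\Div(c^2\zeta\,\Pi\beta N)$. Since
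$\nabla\zeta\cdot\Pi\beta N\le2(1+|K|)|\beta N|^2$ and $|\beta N|\le\tau m$, we get
\[
m\|c\zeta\|^2\le C\sqrt\tau\,m\|c\zeta\|+C\tau m\,(1+\|c\zeta\|).
\]
Therefore
\begin{equation}\label{E:conc}
\|c\zeta\|+\|c(g-1)\|+[\,|g-1|\,]\le C\sqrt\tau,\qquad\|cW_*\|\le C .
\end{equation}

\smallskip\noindent{\em Step 2: the linear term.}
By \eqref{E:S} and \eqref{E:III}, the field $Y=SZ_*-2Z_*$ satisfies
\begin{gather*}
Y=W_*Z_*+(g-1)Z_*+\alpha\Pi(\beta N-N_0e_0),\\
\Div Y=2\alpha\tr(\beta S)-2\beta N\cdot\nabla\alpha .
\end{gather*}
Let $r=\tau^{-1/6}m^{-1/2}$, so that $r\le\tau^{1/3}$. Let $\phi$ be the odd function with
$\phi'=c^2$ on $[0,r]$, then $\phi'=-c^2$ until $\phi$ returns to $0$, and $\phi=0$ afterwards.
It is supported in $|u|\le3r$. Let $\eta(\zeta)$ be a cutoff, equal to $1$ for $\zeta\le0.1$
and to $0$ for $\zeta\ge0.2$.

On the support of $\phi\eta$ we have $|Z_*|\le1.1$ and $|\beta N|\le C\sqrt{\tau m}$, and the
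operator norm of $S$ is at most $C(1+|K|)$. Since $r^2m\sqrt\tau=\tau^{1/6}$ and
$r\sqrt{\tau m}=\tau^{1/3}$, the means of $\phi\eta\Div Y$ and of $\phi\,Y\cdot\nabla\eta$ are
$O(\tau^{1/6})$. Write $\phi'\eta=\chi c^2$, where $|\chi|\le1$. Then $[\Div(\phi\eta Y)]=0$
and \eqref{E:conc} give
\[
[\chi c^2W_*(Z_*,Z_*)]=[\chi c^2W_*(Z_*,U_*)]+O(\tau^{1/6}).
\]
By Chebyshev's inequality, the set where $\chi\ne1$ carries a fraction at most $C\tau^{1/3}$ of
the perimeter. So \eqref{E:conc} allows us to replace $\chi$ by $1$ on the left, with another
error $O(\tau^{1/6})$.

\smallskip\noindent{\em Step 3: conclusion.}
We have $1+|K|^2-2g=|W_*|^2+2W_*(Z_*,Z_*)+(g-1)^2$. So \eqref{E:stab2} and Step 2 give
\[
\big[3|U_*|^2+c^2|W_*|^2-2.2\,c|W_*||U_*|\big]\le C\tau^{1/6},
\]
and hence $\|U_*\|\le C\tau^{1/12}$. By Lemma \ref{L:goal} with $b=\frac12a$,
\[
1-P_0/P\ \ge\ [\,\omega\,(1-g+Z_*\cdot U_*)]\ \ge\ -C\tau^{1/12}.
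\]
Since $P/P_0\to R(a)$, we conclude that $R(a)\ge1-C\tau^{1/12}$.
\end{proof}

\end{document}
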